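# A short proof that the master T-operator is a tau-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov, Kazakov, Leurent, Tsuboi and Zabrodin proved that the Schur generating function of the transfer matrices of the rational $GL(N)$ spin chain is a tau-function of the modified KP hierarchy. They also proved that this property is equivalent, in any model, to the Cherednik–Bazhanov–Reshetikhin determinant relations. We give a short, self-contained proof of both statements, including the commutativity of the transfer matrices and the determinant relations themselves. The tools are cyclicity of the trace, expansion of a determinant along a column, and textbook formulas for Schur polynomials. The Yang–Baxter equation, fusion, diagram expansions and free fermions are not used.

## 1. Statements and previous work

### 1.1 The theorems

Let $V=\mathbb C^N$, with basis $v_1,\dots,v_N$ and matrix units $e_{ab}$. A *module* is a finite-dimensional polynomial representation $W$ of $GL(N)$. Write $g^W$ and $e_{ab}^W$ for the actions of the group and of its Lie algebra. The operator

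$$\Omega^W=\sum_{a,b}e_{ba}\otimes e_{ab}^W\in\operatorname{End}(V\otimes W)$$

commutes with $g\otimes g^W$ for every $g\in GL(N)$.

A chain is specified by a length $L\ge0$, a twist $g\in GL(N)$ and inhomogeneities $\xi=(\xi_1,\dots,\xi_L)\in\mathbb C^L$. Its transfer matrices are

$$T_W(u)=\operatorname{tr}_W\Big[(u-\xi_L+\Omega_L^W)\cdots(u-\xi_1+\Omega_1^W)\,g^W\Big]\in\operatorname{End}(V^{\otimes L}),\tag{1}$$

where $\Omega_i^W$ acts on the $i$-th copy of $V$ and on $W$. For $L=0$ this is the character of $W$.

Write $T_\lambda$ when $W$ is irreducible with highest weight $\lambda$, and put $T_\lambda=0$ if the partition $\lambda$ has more than $N$ nonzero parts. Put $T_s=T_{(s)}$, with $T_s=0$ for $s<0$. In particular $T_0(u)$ is the scalar $\phi(u)=\prod_i(u-\xi_i)$.

Let $\mathbf t=(t_1,t_2,\dots)$ and $[x]=(x,x^2/2,x^3/3,\dots)$. Let $s_\lambda(\mathbf t)$ be the Schur function, normalized so that $s_\lambda([x_1]+\dots+[x_k])$ is the Schur polynomial in $x_1,\dots,x_k$. The *master T-operator* is

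$$\mathcal T(u,\mathbf t)=\sum_\lambda s_\lambda(\mathbf t)\,T_\lambda(u).$$

A sequence of formal series $\tau_n(\mathbf t)$, $n\in\mathbb Z$, is a *tau-function of the modified KP (mKP) hierarchy* if

$$\operatorname{res}\ z^{n-n'}e^{\sum_j(t_j-t_j')z^j}\,\tau_n(\mathbf t-[z^{-1}])\,\tau_{n'}(\mathbf t'+[z^{-1}])=0\qquad\text{for all }n\ge n'.\tag{2}$$

Here the coefficient of each monomial in $\mathbf t,\mathbf t'$ is a Laurent series in $z^{-1}$, and $\operatorname{res}$ takes the coefficient of $z^{-1}$. The case $n=n'$ is the KP hierarchy.

**Theorem A (the spin chain).** *The following hold for all $N$, $L$, $g$ and $\xi$.*

1. *All the operators $T_\lambda(u)$ commute. Hence $[\mathcal T(u,\mathbf t),\mathcal T(u',\mathbf t')]=0$.*

2. *For $k\ge1$ and $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$, the Cherednik–Bazhanov–Reshetikhin (CBR) relation holds:*
$$\det\big(T_{\lambda_i-i+j}(u-j+1)\big)_{i,j=1}^k=T_\lambda(u)\prod_{j=1}^{k-1}\phi(u-j).\tag{3}$$

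3. *For every $u\in\mathbb C$, the sequence $\tau_n(\mathbf t)=\mathcal T(u+n,\mathbf t)$ satisfies (2). It also satisfies the three-term Hirota equations (4) and (10) below.*

**Theorem B (the model-independent equivalence).** *Let $K$ be a commutative $\mathbb Q$-algebra, and let $\tau_n(\mathbf t)=\sum_\lambda c_\lambda(n)s_\lambda(\mathbf t)$ with $c_\lambda(n)\in K$. Write $c_s=c_{(s)}$, with $c_s=0$ for $s<0$. Assume that no $c_0(n)$ is a zero divisor. The following are equivalent.*

*(a) For all $n$, all $k\ge1$ and all $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$,*
$$\det\big(c_{\lambda_i-i+j}(n-j+1)\big)_{i,j=1}^k=c_\lambda(n)\prod_{j=1}^{k-1}c_0(n-j).$$

*(b) The bilinear identity (2) holds.*

*(c) For all $n$, the Hirota equation holds:*
$$\begin{aligned}&(x_1-x_2)\,\tau_{n+1}(\mathbf t+[x_1]+[x_2])\,\tau_n(\mathbf t)\\&\qquad=x_1\,\tau_{n+1}(\mathbf t+[x_1])\,\tau_n(\mathbf t+[x_2])-x_2\,\tau_{n+1}(\mathbf t+[x_2])\,\tau_n(\mathbf t+[x_1]).\end{aligned}\tag{4}$$

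Together these are the main theorem of [1], whose variables $z_i$ are our $1/x_i$. No genericity of $g$ or $\xi$ is assumed. Section 5 derives the contour form of the bilinear identity, in which the two spectral parameters are arbitrary complex numbers.

Theorem B is the part that carries over to trigonometric, elliptic and supersymmetric chains. For those chains the CBR relations are an input, as they are in [1].

### 1.2 Previous proofs

The relations (3) go back to Cherednik [3] and to Bazhanov and Reshetikhin [2]. They can be proved with the representation theory of Yangians. Lu and Mukhin [6] do this, including the supersymmetric case, with $q$-characters and lattice paths.

The most elementary proof I know of is that of Kazakov and Vieira [4], based on derivatives with respect to the twist. Kazakov, Leurent and Tsuboi [5] extended that method to prove (4) for the spin chain.

The paper [1] gives two routes to Theorem A(3). The first takes (3) as known and proves its equivalence to the mKP hierarchy with free fermions. The second follows [4, 5] from first principles. Tsuboi's recent construction of $\mathcal T$ as a trace over Schwinger bosons [10] also takes the mKP property from the CBR relations, citing [1, 4].

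On the classical side, Shigyo [9] gave a direct proof that a three-term equation generates the mKP hierarchy. That proof uses Sylvester's identity, Plücker relations and an induction on $n-n'$.

### 1.3 What is new

The theorems are known, and the contribution is the proof. Its main point is that commutativity and the CBR relations can both be put in *bilinear* form. A general principle (Lemma 1) then allows each to be checked on homogeneous chains at one value of the spectral parameter, where it is immediate.

| Step | In [1, 4] | Here |
|---|---|---|
| Removing the inhomogeneities | Induction on $L$ for a particular identity; in [1, App. E], a second induction using the Yang–Baxter equation | One general lemma, with no induction |
| Relating $T_s(0)$ to $T_{s-1}(1)$ | Both sides computed as sums of $L!$ diagrams | One factor moved around a trace |
| Commutativity | Fusion and the Yang–Baxter equation | Immediate from the two steps above |
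| CBR relations | Divisibility of the determinant, then asymptotics in each of $L$ variables | One column expansion and one evaluation |
| From CBR to mKP | Group-like elements and Wick theorems | One column expansion, for all $n-n'$ at once |

Several ideas are borrowed. The identity in Lemma 2(ii), and its use to make two columns proportional, are due to Kazakov and Vieira. Lemma 1 abstracts the Leibniz-rule arguments of [4, §4] and [1, App. E]. The realization of symmetric powers in Lemma 2 is the classical Jordan–Schwinger one, also used in [10]. Testing (2) on sums of vectors $[x_i]$ is Miwa's device [8], which we use as in [9].

Besides the fact that irreducible characters of $GL(N)$ are Schur polynomials, we use the following facts from [7, Ch. I]. Here $h_r=s_{(r)}$, with $h_r=0$ for $r<0$, and $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

- The Jacobi–Trudi formula: $s_\lambda=\det(h_{\lambda_i-i+j})$.
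- The bialternant formula: $\Delta(x)\,s_\lambda(x_1,\dots,x_k)=\det(x_i^{\lambda_j+k-j})$ if $\lambda$ has at most $k$ parts. Otherwise $s_\lambda(x_1,\dots,x_k)=0$.
- The first $k$ power sums in $k$ variables are algebraically independent.
- The Cauchy identity, needed only in Section 5.

## 2. Two lemmas

**Lemma 1 (homogeneous chains suffice).** *Fix finitely many modules $A_r,B_r$ and complex numbers $\alpha_r,\beta_r,\gamma_r$, with $\alpha_r+\beta_r=\sigma$ independent of $r$. Put*

$$X=\sum_r\gamma_r\,T_{A_r}(\alpha_r)\,T_{B_r}(\beta_r).$$

*Suppose that $X=0$ for all $L\ge0$ and all $g$ when $\xi=0$. Then $X=0$ for all $L$, $g$ and $\xi$.*

*Proof.* Let $M=\bigoplus_rA_r\otimes B_r$, and let $\Gamma\in\operatorname{End}M$ act as $\gamma_r$ on the $r$-th summand. Put

$$Y=\bigoplus_r(\alpha_r+\Omega^{A_r})(\beta_r+\Omega^{B_r})\in\operatorname{End}(V\otimes M).$$

Multiplying the two transfer matrices site by site gives

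$$X=\operatorname{tr}_M\big[\Gamma\,Z_L\cdots Z_1\,g^M\big],\qquad Z_i=Y_i-\xi_i\,(\sigma+\Omega_i^M)+\xi_i^2.\tag{5}$$

View $Y$ as an $N\times N$ matrix with entries in $\operatorname{End}M$. Let $\mathcal A\subset\operatorname{End}M$ be the linear span of all products $y_\ell\cdots y_1h^M$, where $\ell\ge0$, the $y_i$ are entries of $Y$, and $h\in GL(N)$. By (5), the hypothesis says that $\operatorname{tr}(\Gamma a)=0$ for all $a\in\mathcal A$.

Since $Y$ commutes with $h\otimes h^M$, conjugation by $h^M$ preserves the span of the entries of $Y$. Hence $\mathcal A$ is an algebra. It is a finite-dimensional vector space containing the curve $\exp(\varepsilon e_{ab})^M$, so it contains the derivative $e_{ab}^M$ of that curve at $\varepsilon=0$.

Thus all entries of all the $Z_i$ lie in $\mathcal A$. By (5), every matrix element of $X$ has the form $\operatorname{tr}(\Gamma a)$ with $a\in\mathcal A$, and so vanishes. ∎

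**Lemma 2 (rotating the trace).** *Let $L\ge1$ and $\xi=0$. Define the twisted shift $U$ by*

$$U(v_{a_1}\otimes\dots\otimes v_{a_L})=gv_{a_L}\otimes v_{a_1}\otimes\dots\otimes v_{a_{L-1}}.$$

*(i) $U$ commutes with every $T_W(u)$.*

*(ii) $T_s(0)=T_{s-1}(1)\,U$ for all $s\in\mathbb Z$.*

*Proof.* (i) Put $R_i=u+\Omega_i^W$, and let $g_1$ be $g$ acting on the first site. Conjugation by $U$ sends $R_i$ to $R_{i+1}$ for $i<L$. It sends $R_L$ to $g_1R_1g_1^{-1}=(g^W)^{-1}R_1g^W$. Therefore

$$U\,T_W(u)\,U^{-1}=\operatorname{tr}_W\big[(g^W)^{-1}R_1\,g^W R_L\cdots R_2\,g^W\big]=T_W(u).$$

Cyclicity of the partial trace applies because the $R_i$ act on different sites.

(ii) For $s\le0$ both sides vanish, since $\phi(0)=0$. For $s\ge1$, realize the module $(s)$ as the space $S^s$ of homogeneous polynomials of degree $s$ in $v_1,\dots,v_N$. Then $e_{ab}$ acts as $v_a\partial_b$, and $\delta_{ab}+e_{ab}$ acts as $\partial_bv_a$.

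The coefficient of $v_{b_1}\otimes\dots\otimes v_{b_L}$ in $T_s(0)(v_{a_1}\otimes\dots\otimes v_{a_L})$ is

$$\operatorname{tr}_{S^s}\big[(v_{a_L}\partial_{b_L})\cdots(v_{a_1}\partial_{b_1})\,g^{S^s}\big].$$

Move the first factor $v_{a_L}\colon S^{s-1}\to S^s$ to the end of the trace. Passing it through the twist turns it into multiplication by $gv_{a_L}$. The result is

$$\operatorname{tr}_{S^{s-1}}\big[(\partial_{b_L}v_{a_{L-1}})\cdots(\partial_{b_2}v_{a_1})\,\big(\partial_{b_1}(gv_{a_L})\big)\,g^{S^{s-1}}\big].$$

This is the same coefficient in $T_{s-1}(1)\,U(v_{a_1}\otimes\dots\otimes v_{a_L})$. ∎

## 3. Commutativity and the CBR relations

Each induction below is carried out for all chains at once. Transfer matrices depend on $u$ and $\xi$ only through the differences $u-\xi_i$. So, by translating all the $\xi_i$, we may give $u$ any value we like.

**Step 1: $T_s(u)$ commutes with every $T_W(u')$.** We use induction on $s$. For $s\le0$ the operator $T_s(u)$ is a scalar.

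Let $s\ge1$ and translate so that $u=0$. The commutator $T_s(0)T_W(u')-T_W(u')T_s(0)$ has the form required in Lemma 1, so we may assume $\xi=0$. If $L=0$, both operators are scalars. If $L\ge1$, then $T_s(0)=T_{s-1}(1)U$. The first factor commutes with $T_W(u')$ by induction, and the second by Lemma 2(i).

In particular, the determinant in (3) is well defined. Call it $D_\lambda(u)$.

**Step 2: proof of (3).** We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$.

Deleting the first column and the $i$-th row of $D_\lambda(u)$ leaves the determinant $D_{\lambda^{(i)}}(u-1)$ of size $k-1$, where

$$\lambda^{(i)}=(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_k).$$

Expansion along the first column and the induction hypothesis give

$$D_\lambda(u)=C(u)\prod_{j=2}^{k-1}\phi(u-j),\qquad C(u)=\sum_{i=1}^k(-1)^{i-1}\,T_{\lambda_i-i+1}(u)\,T_{\lambda^{(i)}}(u-1).\tag{6}$$

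It remains to prove that $C(u)=T_\lambda(u)T_0(u-1)$. After translating to $u=1$, this reads

$$C(1)-T_\lambda(1)\,T_0(0)=0.\tag{7}$$

This has the form required in Lemma 1, so we may assume $\xi=0$.

- If $L=0$, then $\phi=1$ and $C(1)=D_\lambda(1)$. So (7) is the Jacobi–Trudi formula for characters.
- If $L\ge1$, then $T_0(0)=0$. By Lemma 2, the second column of $D_\lambda(1)$ is the first column multiplied by $U$, and $U$ commutes with all the entries. Hence $D_\lambda(1)=0$. The factors $\phi(1-j)=(1-j)^L$ in (6) are nonzero, so $C(1)=0$ as well.

This proves Theorem A(2).

By (3), a nonzero scalar polynomial in $u$ times $T_\lambda(u)$ is a polynomial in the operators $T_s(u-j)$. By Step 1, that scalar polynomial annihilates $[T_\lambda(u),T_\mu(u')]$. The commutator is polynomial in $u$, so it is zero. This proves Theorem A(1). ∎

## 4. The CBR relations and the mKP hierarchy

We now prove Theorem B. The algebra $K$ embeds in its localization at the elements $c_0(n)$. Each of (a), (b) and (c) is unchanged when $\tau_n$ is divided by $c_0(n)$. So we may assume that $c_0(n)=1$.

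Write $\tau_n(x_1,\dots,x_k)$ for $\tau_n([x_1]+\dots+[x_k])$. In one variable, $\tau_n(x_1)=\sum_sc_s(n)x_1^s$. Give $t_j$ weight $j$. By algebraic independence of the power sums, this substitution is injective on polynomials of weight at most $k$. Hence an identity of series in $\mathbf t$, or in $\mathbf t$ and $\mathbf t'$, may be checked on such substitutions with arbitrarily many variables.

We need two consequences of the bialternant formula. First, (a) implies

$$\Delta(x_1,\dots,x_k)\,\tau_n(x_1,\dots,x_k)=\det\big(x_i^{k-j}\,\tau_{n-j+1}(x_i)\big)_{i,j=1}^k.\tag{8}$$

Indeed, both sides are antisymmetric, and their coefficients of $\prod_ix_i^{\lambda_i+k-i}$ are the two sides of (a).

Second, let $x=(x_0,\dots,x_k)$, and let $x^{(i)}$ be $x$ with $x_i$ omitted. For any power series $G(w)$, whose coefficients may themselves be power series in $x$ and other variables,

$$\Delta(x)\ \operatorname{res}\frac{z^{k-1}\,G(z^{-1})}{\prod_{i=0}^k(1-x_iz)}=\sum_{i=0}^k(-1)^i\,\Delta(x^{(i)})\,G(x_i).\tag{9}$$

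The fraction is expanded in powers of the $x_i$. It suffices to check (9) for $G=w^r$. The left side is then $\Delta(x)h_{r-k}(x)$, and the right side is the determinant with rows $(x_i^r,x_i^{k-1},\dots,x_i,1)$. They agree by the bialternant formula if $r\ge k$, and both vanish if $r<k$.

**(a) ⇒ (b).** Let $l\ge1$ be arbitrary and put $k=l+1+n-n'$, so that $k>l$. In (2) substitute

$$\mathbf t=[x_0]+\dots+[x_k],\qquad\mathbf t'=[y_1]+\dots+[y_l].$$

The exponential becomes $\prod_j(1-y_jz)\big/\prod_i(1-x_iz)$. So the residue in (2) is the residue in (9), with

$$G(w)=\tau_n(\mathbf t-[w])\,\tau_{n'}(\mathbf t'+[w])\prod_{j=1}^l(w-y_j).$$

After multiplication by $\Delta(x)\Delta(y)$, which is not a zero divisor, the residue therefore equals

$$\sum_{i=0}^k(-1)^i\,\big[\Delta(x^{(i)})\,\tau_n(x^{(i)})\big]\,\big[\Delta(x_i,y)\,\tau_{n'}(x_i,y)\big].$$

Put $b=n-k+1=n'-l$ and $f_r(w)=w^r\tau_{b+r}(w)$. By (8), the first bracket is the determinant with columns $f_{k-1},\dots,f_0$, evaluated at the points of $x^{(i)}$. The second is the determinant with columns $f_l,\dots,f_0$, evaluated at $x_i,y_1,\dots,y_l$.

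The second bracket thus equals $f(x_i)$, where $f$ is a linear combination of $f_0,\dots,f_l$ with coefficients depending only on $y$. So the whole sum is the first-column expansion of the determinant with columns

$$f,\ f_{k-1},\ \dots,\ f_0,$$

evaluated at $x_0,\dots,x_k$. Since $l\le k-1$, the first column is a combination of the others, and the determinant vanishes.

**(b) ⇒ (c).** Let $m\in\{0,1\}$. In (2), replace $(n,n')$ by $(n+m,n)$ and $(\mathbf t,\mathbf t')$ by $(\mathbf t+[x_0]+[x_1]+[x_2],\,\mathbf t)$. Formula (9) with $k=2$ gives

$$\sum_{\text{cyclic}}x_0^{1-m}\,(x_1-x_2)\,\tau_{n+m}(\mathbf t+[x_1]+[x_2])\,\tau_n(\mathbf t+[x_0])=0,\tag{10}$$

where the sum is over cyclic permutations of $x_0,x_1,x_2$. For $m=0$ this is the three-term Hirota equation of the KP hierarchy. For $m=1$ and $x_0=0$ it is (4).

**(c) ⇒ (a).** Define $\tilde c_\lambda(n)$ to be the determinant in (a). Appending a zero part to $\lambda$ does not change it, since the new last row is $(0,\dots,0,1)$. The series $\tilde\tau_n=\sum_\lambda\tilde c_\lambda(n)s_\lambda$ satisfy (a), and hence (c). They agree with $\tau_n$ in zero variables and in one variable.

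For $k\ge2$, put $\mathbf t=[x_3]+\dots+[x_k]$ in (4). The series $\tau_n(\mathbf t)$ is invertible and $x_1-x_2$ is not a zero divisor. So (4) determines $\tau_{n+1}(x_1,\dots,x_k)$ from values in fewer than $k$ variables. By induction, $\tau_n$ and $\tilde\tau_n$ agree in any number of variables, so they are equal. This proves Theorem B. ∎

**Proof of Theorem A(3).** Treat $u$ as an indeterminate. Let $K$ be the subalgebra of $\operatorname{End}(V^{\otimes L})[u]$ generated by the elements $c_\lambda(n)=T_\lambda(u+n)$. It is commutative by A(1). The nonzero scalar polynomial $c_0(n)=\phi(u+n)$ is not a zero divisor, and condition (a) is A(2).

Hence (2), (4) and (10) hold. Coefficient by coefficient they are polynomial identities in $u$. They therefore hold for every $u\in\mathbb C$, including the zeros of $\phi$. ∎

## 5. Arbitrary complex spectral parameters

When $u-u'$ is not an integer, $z^{u-u'}$ is not a Laurent series. In [1, §4.1] the bilinear identity is then understood with a contour that separates a cut from $0$ to $\infty$ from the poles of the integrand. It says that the residues at those poles sum to zero. This form also follows from Theorem A.

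**Corollary.** *Let $u,u'\in\mathbb C$, and let $\mathbf t,\mathbf t'$ be complex sequences with finitely many nonzero terms. Then*

$$I(z)=e^{\sum_j(t_j-t_j')z^j}\,\mathcal T(u,\mathbf t-[z^{-1}])\,\mathcal T(u',\mathbf t'+[z^{-1}])$$

*extends to a meromorphic function on $\mathbb C$ with poles only at eigenvalues of $g$. For each eigenvalue $p$, and any branch of $z^{u-u'}$ near $p$,*

$$\operatorname*{Res}_{z=p}\ z^{u-u'}I(z)=0.$$

*Proof.* By (1), $T_\lambda(u)=\mathcal D(u)\chi_\lambda(g)$, where $\chi_\lambda$ is the character. Here $\mathcal D(u)$ is a matrix of differential operators in $g$, polynomial in $u$ and independent of $\lambda$. The Cauchy identity $\sum_\lambda s_\lambda(\mathbf t)\chi_\lambda(g)=e^{\sum_jt_j\operatorname{tr}g^j}$ gives

$$\mathcal T(u,\mathbf t\pm[z^{-1}])=z^{\pm N}\,\mathcal D(u)\Big[\det(z-g)^{\mp1}\,e^{\sum_jt_j\operatorname{tr}g^j}\Big].$$

The factors $z^{\pm N}$ cancel in $I(z)$, which proves the first assertion. The same formula shows that the residue at $p$ is $p^{u-u'}P_p(u,u')$, with $P_p$ polynomial in $u$ and $u'$.

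Let $u-u'=m$ be a nonnegative integer. The sum of the residues is then $(2\pi i)^{-1}$ times the integral over a large circle. It is an entire function of the finitely many times involved, and its Taylor series is the left side of (2). Hence

$$\sum_pp^m\,P_p(u'+m,u')=0\qquad(m=0,1,2,\dots),$$

where the sum is over the distinct eigenvalues of $g$.

We conclude as in [1, §4.1]. The sequences $m\mapsto m^jp^m$, for $j\ge0$ and distinct nonzero $p$, are linearly independent. So each $P_p$ vanishes identically. ∎
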